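# From Stair to Parity Acceptance: Deciding Determinizability of Visibly Pushdown ω-Languages through Graded Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visibly pushdown automata on infinite words are a standard formalism for specifying recursive programs. Unlike finite automata, they cannot always be determinized. Löding showed that determinizability is decidable for the languages of deterministic stair Büchi automata and left the general case open.

We settle this problem: deciding whether a nondeterministic Büchi visibly pushdown automaton has a deterministic parity equivalent is EXPTIME-complete. For deterministic stair parity automata, polynomial time suffices. The proof takes an idea from the monitoring of robust LTL and replaces a Boolean verdict by a monotone sequence of bits that are monitored separately. It shows that a visibly pushdown ω-language is either deterministic or hard for the third level of the Borel hierarchy, and that its Borel class is computable. Finally, we prove that deciding whether such a language is ω-regular is EXPTIME-complete as well.

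## 1 Introduction

Requirements on recursive programs often refer to the nesting of calls and returns. Visibly pushdown automata (VPA) [2] and logics such as CaRet [1] express these requirements and retain most of the closure properties of regular languages. One important property is lost on infinite words, namely determinization. This matters whenever an execution has to be judged while it unfolds. A deterministic parity automaton can be seen as a monitor that issues a verdict after every event, such that the verdicts issued infinitely often determine whether the requirement holds.

As an example, consider the property "infinitely many calls never return". A nondeterministic automaton guesses which calls these are. A monitor cannot know this at any finite time, and no deterministic parity automaton recognizes the property. Given a specification, we would therefore like to answer two questions. Does it have a deterministic monitor? Does it even have one without a stack?

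Löding, Madhusudan, and Serre [14] restored determinism by changing the acceptance condition. Their *stair* automata evaluate a parity condition only at those positions below whose stack height the run never drops again. These positions depend on the entire future, so the first question amounts to asking when the stair condition can be removed. Löding [13] decided this for stair Büchi automata and left the parity case open. Stair Büchi automata do not even cover all ω-regular languages.

Our approach comes from the work of Mascle et al. [17] on robust LTL. They obtain informative monitors for many unmonitorable formulas by passing from one truth value to a monotone sequence of four bits, which a product of automata on finite words keeps track of. We assign such a sequence to each run of a stair automaton. Its $k$-th bit records whether accepting and rejecting loops keep occurring nested to depth $k$. In contrast to robust LTL, there is no bound on the number of bits in advance. Our main lemma shows that polynomially many suffice, unless the automaton contains a pattern that rules out every deterministic monitor.

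For a language $L$ given by a nondeterministic Büchi VPA, we prove the following.

1. $L$ is accepted by a deterministic parity VPA if and only if $L\in\mathbf\Delta^0_3$. Deciding this is EXPTIME-complete, and it takes polynomial time if $L$ is given by a stair automaton.
2. Membership of $L$ in $\mathbf\Sigma^0_3$ and in $\mathbf\Pi^0_3$ has the same complexity, and the Borel class of $L$ is computable.
3. Deciding whether $L$ is ω-regular is EXPTIME-complete.

The first two results rest on the graded semantics. The third has an independent proof.

### Related Work

The closest work is that of Löding [13], who characterizes the determinizable stair Büchi automata by a forbidden pattern. Our conflicts play the role of that pattern for parity conditions. If the number of priorities of the desired automaton is fixed, the problem can be phrased as a visibly pushdown game [14]. What has been missing is a bound on this number.

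Classifying ω-regular languages by their loops goes back to Landweber [11] and Wagner [21], and our nested loops are modelled on Wagner's chains. Monotone chains of languages also underlie recent canonical representations of ω-regular languages [6, 8]. Cachat, Duparc, and Thomas [5] showed that conditions on the stack height reach the third Borel level. For unrestricted nondeterministic pushdown automata, the Borel class is not computable [9].

On finite words, regularity is decidable for deterministic pushdown automata [19, 20], and in polynomial time for deterministic VPA [16]. Cohen and Gold [7] raised the question for deterministic pushdown automata on infinite words, and Löding and Repke [15] answered it for weak acceptance. Visibly pushdown ω-languages are incomparable with both of these classes. Our regularity test uses regular sets of representatives with boundedly many words of each length, a device we take from Bárány, Löding, and Serre [4] (see also [16]).

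## 2 Visibly Pushdown Languages

Fix a finite alphabet $\Sigma$ that is partitioned into *calls*, *returns*, and *internal* letters. Calls and returns in a word are matched like brackets. A finite word is *rising* if it has no unmatched return, *falling* if it has no unmatched call, and *well-matched* if it is both. The *height* of a rising or falling word is its number of unmatched calls or returns. Every finite word is a falling word followed by a rising one. A rising word followed by a falling one is itself rising or falling.

A VPA pushes one symbol on a call, pops one on a return, and leaves the stack unchanged on an internal letter. Only returns inspect the stack. A return on the empty stack detects that the stack is empty and leaves it so. An *ω-VPL* is a language accepted by a nondeterministic Büchi VPA. It is *deterministic* if it is accepted by a deterministic parity VPA, where a run is accepting if the least priority seen infinitely often is even.

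We use the following facts [2]. On finite words, VPA can be determinized, they effectively capture monadic second-order logic with the matching relation, and their universality problem is EXPTIME-complete. The ω-VPLs are effectively closed under Boolean operations and have a decidable emptiness problem. Every nonempty ω-VPL contains an ultimately periodic word.

We view a run as a word of transitions, in which returns on the empty stack count as internal. Its *positions* $0,1,2,\dots$ lie between the transitions, and $q_i$ is the state at position $i$. A position of a finite or infinite run is a *step* if no later position has smaller stack height. Every infinite run has infinitely many steps.

A *stair automaton* is a complete deterministic VPA with priorities on its states. The *dominant priority* of a run is the least priority that occurs at infinitely many steps. The run is accepting if this priority is even.

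**Theorem 1 (Löding, Madhusudan, and Serre [14]).** *Every nondeterministic Büchi VPA can be translated in exponential time into an equivalent stair automaton. Every ω-VPL is a Boolean combination of $\mathbf\Sigma^0_3$ sets.*

*Example 1.* Let $c$ be a call and $r$ a return, and let $L_\infty\subseteq\{c,r\}^\omega$ consist of the words with infinitely many unmatched calls. It is accepted by a stair automaton that remembers the last letter in a state $q_c$ of priority 0 or $q_r$ of priority 1. ⌟

## 3 A Graded Semantics for Stair Automata

Fix a stair automaton $\mathcal A$ with $n$ states, priorities in $\{0,\dots,d-1\}$, and language $L$.

An interval $[i,j]$ of positions of a run is a *segment* if the stack height in it never drops below that at $i$. Its steps are those of the finite run from $i$ to $j$, so they include $i$ and $j$. Its *priority* is the least priority at these steps. The concatenation of two adjacent segments is a segment, whose steps are those of the two parts. A *loop* is a segment $[i,j]$ with $i<j$ and $q_i=q_j$.

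A monitor can observe loops. What it cannot observe is whether a later return will erase them from the stack. The following semantics only counts how deeply they are nested.

**Definition 1.** A *grading* $(s,e,P_0,P_1)$ consists of a position $s$, a number $e$, and disjoint sets $P_0,P_1$ of priorities that are at least $e$. A position $i\ge s$ of a run is *admissible* if $[s,i]$ is a segment of priority at least $e$. For $k\ge1$:

- A *$k$-loop* is a loop that starts at an admissible position, has its priority in $P_{k\bmod 2}$, and, if $k>1$, contains a $(k-1)$-block.
- A *$k$-block* is a concatenation of $2n$ adjacent $k$-loops.
- The *$k$-th bit* of the run is 1 if $k$-blocks start at arbitrarily late positions, and 0 otherwise.

If bit $k+1$ is 1, then so is bit $k$. The *grade* of the run is the number of its 1-bits, which may be infinite.

In the *standard grading*, $s=e=0$, and $P_0$ and $P_1$ are the even and the odd priorities. Here, every position is admissible.

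Whenever the grade is finite, it refines the Boolean semantics.

**Lemma 1.** *Suppose that $s$ is a step of a run, that all steps from $s$ on have priority at least $e$, and that the dominant priority lies in $P_j$. If the grade $k$ is finite, then $k\equiv j\pmod 2$.*

*Proof.* Assume $k+1\equiv j\pmod 2$. Choose steps $s\le i_0<i_1<\cdots$ that carry the same state. By starting late and spacing them widely, we ensure that every loop $[i_l,i_{l+1}]$ has the dominant priority and, if $k\ge1$, contains a $k$-block. All $i_l$ are admissible, so these are $(k+1)$-loops. Hence bit $k+1$ is 1, a contradiction. ∎

*Example 2.* Take the standard grading in Example 1, where $n=2$, and start in $q_r$. The word $cr$ yields a 1-loop, and $x=c(cr)^5$ yields a 2-loop. Erasing a 2-block from the stack, as in $x^4r^4$, yields a 3-loop. This can be continued indefinitely, so the grades of this automaton are unbounded. ⌟

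To explain unbounded grades, we use a finite graph. Write $p\leadsto t$ if a well-matched word leads from state $p$ to state $t$. The nodes of the graph $G$ are the pairs $(p,t)$ such that $p$ is reachable and $p\leadsto t$. Intuitively, $t$ is the state in which the current procedure will end. The node $(p,t)$ has the priority of $p$. The edges are as follows.

- An internal transition from $p$ to $p'$ with $p'\leadsto t$ gives an *internal edge* $(p,t)\to(p',t)$.
- Suppose a call leads from $p$ to $p_1$ and pushes $Z$, that $p_1\leadsto t_1$, that a return leads from $t_1$ to $p'$ and pops $Z$, and that $p'\leadsto t$. This gives a *skip edge* $(p,t)\to(p',t)$ together with its *entry edge* $(p,t)\to(p_1,t_1)$.

We keep parallel edges. A *cycle* is a nonempty closed path, and its priority is the least priority of its nodes. Let $G_{\ge e}$ be the subgraph induced by the nodes of priority at least $e$. By a *component* we mean a strongly connected component.

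**Definition 2.** A cycle in a component $\mathcal C$ of $G_{\ge e}$ is *recursive* if it contains a skip edge whose entry edge also lies in $\mathcal C$. An *$e$-conflict* is a component of $G_{\ge e}$ that contains a node of priority $e$ and a recursive cycle whose priority differs from $e$ in parity. The conflict is *even* or *odd* according to $e$.

In Example 1, the node $(q_r,q_r)$ has a skip edge to itself whose entry edge leads to $(q_c,q_r)$, and another skip edge leads back. This is a 0-conflict.

Conflicts determine the position of $L$ at the third Borel level.

**Theorem 2.** *If $\mathcal A$ has an even conflict, then $L$ is $\mathbf\Pi^0_3$-hard, and otherwise $L\in\mathbf\Sigma^0_3$. If $\mathcal A$ has an odd conflict, then $L$ is $\mathbf\Sigma^0_3$-hard, and otherwise $L\in\mathbf\Pi^0_3$.*

The proof needs two lemmas. The first is the core of the paper. Let
$$K=(n^2+1)(d+1).$$

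**Lemma 2.** *If some run contains a $K$-block for the grading $(s,e,P_0,P_1)$, then some component of $G_{\ge e}$ contains both a recursive cycle with priority in $P_0$ and a recursive cycle with priority in $P_1$.*

*Proof.* We label the positions of the run by nodes of $G$, extract a chain of nested cycles, and locate a long part of this chain in one component.

*Labels.* If position $i$ lies between a call and its matching return, take the innermost such pair and let $t_i$ be the state just before the return. Otherwise, let $t_i=q_i$. The *label* of $i$ is the node $(q_i,t_i)$.

Consider a segment that lies between a call and its matching return. Two consecutive steps of it are separated by an internal letter, by a matched pair with its content, or by a call that is matched only after the segment. These cases give an internal edge, a skip edge, and an entry edge between the labels, respectively. Thus, the labels of the steps form a path in $G$.

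*A chain of cycles.* Let $S'=[i,j]$ be a segment contained in a segment $S$.

- $S'$ is *visible* in $S$ if $j$ is a step of $S$. Then the steps of $S'$ are exactly the steps of $S$ in $[i,j]$. In particular, the priority of $S'$ is at least that of $S$.
- $S'$ is *hidden* in $S$ if $i$ is not a step of $S$. Then $i$ lies inside a matched pair that joins two consecutive steps of $S$. Since $S'$ is a segment, it lies entirely inside this pair.

Suppose $S$ contains a block whose loops have the boundaries $i_0<\dots<i_{2n}$. If $i_n$ is a step of $S$, then every $[i_l,i_m]$ with $l<m\le n$ is visible in $S$. Otherwise, every $[i_l,i_m]$ with $n\le l<m$ is hidden in $S$. All boundaries carry the same state, so among any $n+1$ of them two have the same label.

Starting from the $K$-block and repeating this choice, we obtain segments $S_1\supseteq\dots\supseteq S_K$ such that

- $S_l$ is a nonempty concatenation of $(K+1-l)$-loops,
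- both ends of $S_l$ have the same label, and
- $S_{l+1}$ is visible or hidden in $S_l$.

The priorities of the $S_l$ alternate between the disjoint sets $P_0$ and $P_1$. So the priority strictly increases whenever $S_{l+1}$ is visible in $S_l$. As there are only $d$ priorities, we obtain:

(†) Among any $d$ consecutive indices $l<K$, there is one for which $S_{l+1}$ is hidden in $S_l$.

In particular, $S_{d+1}$ lies inside a matched pair. Hence every $S_l$ with $l>d$ yields a cycle in $G_{\ge e}$ of the same priority as $S_l$.

*One component.* Let $b_l$ be the first position of $S_l$, and consider the segment $T=[b_{d+1},b_K]$. For $l>d$, the interval $[b_l,b_K]$ is an initial part of $S_l$, so $b_l$ is a step of $T$. Since $b_K$ is admissible, $T$ has priority at least $e$. Thus, $T$ yields a path in $G_{\ge e}$ that visits the labels of $b_{d+1},\dots,b_K$ in order.

There are at most $n^2$ components, a path never re-enters a component, and $K-d=n^2(d+1)+1$. Hence there are $d+2$ consecutive indices $l,\dots,l+d+1$, all greater than $d$, such that the labels of $b_l,\dots,b_{l+d+1}$ lie in one component $\mathcal C$.

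Let $m\in\{l,l+1\}$. The cycle of $S_m$ lies in $\mathcal C$, and we claim that it is recursive. Let $m'\ge m$ be least such that $S_{m'+1}$ is hidden in $S_{m'}$. By (†), we have $m'+1\le l+d+1$. The matched pair that hides $S_{m'+1}$ gives a skip edge on the cycle of $S_{m'}$. This edge is also on the cycle of $S_m$, because $S_{m'}$ equals $S_m$ or is visible in it.

The call of this pair occurs between $b_{m'}$ and $b_{m'+1}$ and has not returned at $b_K$. So its entry edge lies on the path of $T$ between the labels of $b_{m'}$ and $b_{m'+1}$, and therefore in $\mathcal C$. This proves the claim. The cycles of $S_l$ and $S_{l+1}$ are the two required ones. ∎

**Lemma 3.** *If $\mathcal A$ has an even conflict, then $L$ is $\mathbf\Pi^0_3$-hard.*

*Proof.* A path of $G$ *spells* rising words. An internal or entry edge contributes its letter. A skip edge contributes its call, any well-matched word from $p_1$ to $t_1$, and its return. The steps of the run on such a word carry exactly the states on the path.

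Every word $x$ spelled by a path from $(p,t)$ extends to a well-matched word from $p$ to $t$. This follows by induction on the path. For the empty path, use $p\leadsto t$. If the first edge is an internal or skip edge, extend the rest. If it is an entry edge, extend the rest to a well-matched word from $p_1$ to $t_1$, and append the return and a well-matched word from $p'$ to $t$.

Now take an $e$-conflict with $e$ even. Let $\nu$ be the source of the skip edge that makes its cycle recursive, and let $c,p_1,t_1,r$ be the data of this edge. The recursive cycle has an odd priority $e'>e$. Read from $\nu$, it spells the words $cwry$, where $y$ is fixed and $w$ is any well-matched word from $p_1$ to $t_1$. The component also contains a cycle of priority $e$ that starts with the entry edge. Let it spell $cz$. Finally, let $u$ lead from the initial state to the state of $\nu$.

We build longer and longer words of the form
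$$u\;y_0\;cz\;y_1\;cz\cdots cz\;y_m,$$
where every $y_i$ is a product of words $cwry$. We call $m$ the *depth* and use two operations, both of which only append letters.

- To *open*, append $cz$. This increases the depth by one.
- To *close* at depth $m\ge1$, note that $zy_m$ is spelled by a path from $(p_1,t_1)$. Extend it to a well-matched word $w$ from $p_1$ to $t_1$, and append $ry$. The depth becomes $m-1$, and $y_{m-1}$ gains the factor $cwry$.

Given $\alpha\in\mathbb N^\omega$, start with $u$. In round $i$, close until the depth is at most $\alpha(i)$, and then open once. The resulting infinite word $f(\alpha)$ depends continuously on $\alpha$.

If $\alpha(i)\to\infty$, then every $y_j$ eventually stops changing, and $f(\alpha)=uy_0czy_1cz\cdots$ has dominant priority $e$. Otherwise, let $j=\liminf\alpha$. Eventually the depth never drops below $j$, and it returns to $j$ infinitely often. So $f(\alpha)$ ends in an infinite product of words $cwry$ and has dominant priority $e'$.

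Thus $f^{-1}(L)=\{\alpha\mid\alpha(i)\to\infty\}$, and this set is $\mathbf\Pi^0_3$-complete [10, Section 23.A]. ∎

We can now put the pieces together.

*Proof of Theorem 2.* Adding 1 to all priorities complements $L$ and exchanges even and odd conflicts. By Lemma 3, it therefore remains to show that $L\in\mathbf\Pi^0_3$ if there is no odd conflict.

For a position $s$ and an odd priority $e$, consider the grading in which $P_1=\{e\}$ and $P_0$ consists of the even priorities above $e$. Every run has grade less than $K$, since Lemma 2 would otherwise give an $e$-conflict. Let $X_{s,e}$ be the set of words whose run satisfies:

1. $s$ is a step,
2. no position from $s$ on with priority less than $e$ is a step, and
3. the grade is odd.

The first condition is closed, and the second is $\mathbf\Pi^0_2$. Each bit is a $\mathbf\Pi^0_2$ condition, so the third is a finite Boolean combination of such conditions. Hence $X_{s,e}\in\mathbf\Sigma^0_3$.

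By Lemma 1, a rejected word with dominant priority $e$ belongs to $X_{s,e}$ for every sufficiently late step $s$. An accepted word that satisfies the first two conditions has its dominant priority in $P_0$, so its grade is even. The complement of $L$ is therefore the countable union of the sets $X_{s,e}$, which is in $\mathbf\Sigma^0_3$. ∎

## 4 Construction of Deterministic Automata

Suppose that $\mathcal A$ has no conflict, and use the standard grading. We construct an equivalent deterministic parity VPA in three steps.

**Step 1: Bounding the number of bits.** If some run contained a $K$-block, Lemma 2 would give a component of $G$ with recursive cycles of both parities. Let $e$ be the least priority in this component. It is then also a component of $G_{\ge e}$, and hence an $e$-conflict. So all grades are less than $K$. By Lemma 1, a run is accepting if and only if its grade is even.

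**Step 2: Monitoring each bit.** Let $1\le k<K$. Whether a finite factor of a run contains a $k$-block is expressible in first-order logic with the matching relation. Indeed, an interval is a segment if each of its returns is matched within it, and its steps are the positions not enclosed by one of its matched pairs. States and priorities can be read off the transitions, and Definition 1 is unfolded $k$ times. We thus obtain a deterministic VPA $\mathcal M_k$ on finite words for this property.

Run $\mathcal M_k$ on the transitions of $\mathcal A$. Whenever it accepts, it *signals* and restarts. After a restart, it has to treat the old stack content as absent. For this it uses a flag that is set at the restart, and that is saved on the stack and cleared at every call. If the flag is clear, a return restores its saved value. If the flag is set, a return is treated as one on the empty stack and the flag stays set.

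The restarted automaton signals infinitely often if and only if $k$-blocks start arbitrarily late, that is, if and only if bit $k$ is 1.

**Step 3: Combining the monitors.** The stacks of $\mathcal A$ and of all $\mathcal M_k$ move in lockstep, so their product is a deterministic VPA. Give a state of the product the priority $2K-k$, where $k$ is the largest index that has just signalled, or 0 if there is none. The least priority seen infinitely often is $2K$ minus the grade. By Step 1, the product accepts $L$.

This leads to our main result.

**Theorem 3.** *For a stair automaton $\mathcal A$ with language $L$, the following are equivalent:*

1. *$\mathcal A$ has no conflict.*
2. *$L$ is deterministic.*
3. *$L\in\mathbf\Delta^0_3$.*

*The existence of even and of odd conflicts is decidable in polynomial time. If there is no conflict, one can construct a deterministic parity VPA for $L$ with at most $(n^2+1)(d+1)$ priorities.*

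*Proof.* The construction shows that (1) implies (2), with the stated number of priorities. The language of a deterministic parity automaton is a Boolean combination of $\mathbf\Pi^0_2$ sets, so (2) implies (3). By Theorem 2, (3) implies (1).

The relation $\leadsto$ and the reachable states, and hence $G$, are computable in polynomial time by saturation. An $e$-conflict exists if and only if there are a priority $e'>e$ of the other parity and a skip edge such that

- the skip edge lies in a component of $G_{\ge e'}$ with a node of priority $e'$, and
- its entry edge lies in a component of $G_{\ge e}$ with a node of priority $e$.

This can be checked in polynomial time. ∎

The step from (2) to (3) works for deterministic parity automata with any kind of storage. It also works for history-deterministic ones [12], once a resolver is fixed. A conflict thus rules out all of these models.

## 5 Removing the Stack

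We turn to the second question. Fix a complete nondeterministic Büchi VPA with state set $Q$ and language $L$.

For nonempty words, write $v\sim v'$ if
$$uv\sigma\in L\iff uv'\sigma\in L\qquad\text{and}\qquad u(vy)^\omega\in L\iff u(v'y)^\omega\in L$$
for all $u,y\in\Sigma^*$ and $\sigma\in\Sigma^\omega$. The empty word forms a class of its own. This is Arnold's congruence [3].

**Lemma 4.** *$L$ is ω-regular if and only if $\sim$ has finite index.*

*Proof.* Necessity is classical [3]. Conversely, let $L'$ be the union of the sets $[u][v]^\omega$ with $v\ne\varepsilon$, $vv\sim v$, $uv\sim u$, and $uv^\omega\in L$. This language is ω-regular and contains every ultimately periodic word of $L$. An ultimately periodic word in one of these sets can be written as $u'v'^\omega$ with $u'\sim u$ and $v'\sim v$, by choosing two late cut points that agree modulo its period. So it lies in $L$. The symmetric difference of $L$ and $L'$ is thus an ω-VPL without ultimately periodic words, and hence empty. ∎

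### 5.1 A Criterion for Regularity

The *effect* of a finite word $v$ is the set of triples $(p,b,q)$ such that some run on $v$ leads from $p$ with empty stack to $q$, where the bit $b$ tells whether the run enters an accepting state. The *type* $\theta(v)$ consists of the effect and of two flags, which tell whether $v$ has unmatched calls and unmatched returns. There are exponentially many types. Those of nonempty words can be computed in exponential time by saturation, first for well-matched words, then for rising and falling words, and then for their products.

A factorization of an infinite word is *clean* if no factor with an unmatched call precedes a factor with an unmatched return. Then no matched pair crosses a cut, so membership in $L$ depends on the finite factors only through their types.

**Definition 3.** Two nonempty words $v,v'$ *clash* if there is a pair $uv\sigma,\ uv'\sigma$ or a pair $uv^\omega,\ uv'^\omega$ such that both indicated factorizations are clean and exactly one of the two words is in $L$.

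Clashing depends only on the types of $v$ and $v'$, and the clashing pairs of types are computable in exponential time. To see the latter, cut $\sigma$ at its steps and apply Ramsey's theorem. This allows us to replace $\sigma$ by a cleanly factorized word $yz^\omega$, so it suffices to try all types of $u$, $y$, and $z$.

**Definition 4.** A *peak family* is a map
$$v(\mathbf k)=a_0x_1^{k_1}a_1x_2^{k_2}a_2x_3^{k_3}a_3\cdot b_0z_1^{k_4}b_1z_2^{k_5}b_2z_3^{k_6}b_3\qquad(\mathbf k\in\mathbb N^6),$$
where the $a_i,x_i$ are rising and the $b_i,z_i$ are falling, all possibly empty. Write $\mathbf k\equiv_N\mathbf k'$ if in each coordinate the entries are equal, or are both at least $N$ and congruent modulo $N$. The family is *stable* if there is an $N\ge1$ such that $v(\mathbf k)$ and $v(\mathbf k')$ never clash when $\mathbf k\equiv_N\mathbf k'$.

*Example 3.* The language of words with infinitely many unmatched returns is deterministic. It contains $(c^kr^l)^\omega$ exactly if $l>k$, so the family $c^kr^l$ is not stable. ⌟

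**Theorem 4.** *$L$ is ω-regular if and only if every peak family is stable.*

We first show that clashes account for the inequivalences we need.

**Lemma 5.** *Let $v,v'$ be nonempty and either both rising or both falling. Then $v\not\sim v'$ if and only if $avb$ and $av'b$ clash for some rising $a$ and falling $b$.*

*Proof.* A clash implies inequivalence because $\sim$ is a congruence. For the converse, we distinguish two cases.

Suppose $L$ distinguishes $uv\sigma$ from $uv'\sigma$. Write $u=u'a$ with $u'$ falling and $a$ rising. Write $\sigma=b\sigma'$ with $b$ falling, as follows. If $\sigma$ has finitely many unmatched returns, let $b$ contain all of them. Otherwise, let $b$ contain so many that $avb$ and $av'b$ are falling. Then $u'$ and $\sigma'$ witness a clash.

Now suppose that no such $u,\sigma$ exist, but that $L$ distinguishes $u(vy)^\omega$ from $u(v'y)^\omega$. Write $y=ba$ with $b$ falling and $a$ rising, and let $w=avb$ and $w'=av'b$. Exchanging finitely many occurrences of $v$ and $v'$ preserves membership. So $L$ distinguishes $uvbt\,w^\omega$ from $uvbt\,w'^\omega$ for every $t\in\{w,w'\}^*$.

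Each of $w,w'$ is rising or falling. If both are rising, take $t=\varepsilon$. Otherwise, one of them is falling of positive height, and we take for $t$ a power of it such that $uvbt$ is falling. In either case, both factorizations are clean. ∎

Next, we pass to finite alphabets. Let $W$ contain $\varepsilon$ and one nonempty well-matched word for each type of such words. Replacing a well-matched factor by its representative preserves types and $\sim$-classes. Let $C$ be the set of words $wcw'$, and $R$ the set of words $wrw'$, where $w,w'\in W$, $c$ is a call, and $r$ is a return. We treat $C$ and $R$ as alphabets. Up to such replacements, the rising and falling words of height $h\ge1$ are the words in $C^h$ and $R^h$.

Consider $v=c_h\cdots c_1\,w\,r_1\cdots r_{h'}$ with $c_i\in C$, $w\in W$, and $r_i\in R$. Pad the two sides at their outer ends with a blank $\square$ to a common length $m$. Encode the type as a Boolean vector indexed by $Q\times\{0,1\}\times Q\times\{0,+,-\}$, where the last entry records the sign of $h-h'$. Then
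$$\theta(v)=\theta(w)\,\mu(c_1,r_1)\cdots\mu(c_m,r_m)\tag{1}$$
for the following Boolean matrices.

- $\mu(c,r)$ extends a run on both sides, pushing and popping the same symbol.
- $\mu(c,\square)$ extends it on the left by a push and sets the sign to $+$.
- $\mu(\square,r)$ extends it on the right on the empty stack and sets the sign to $-$.
- $\mu(\square,\square)$ is the identity.

We extend $\mu$ multiplicatively to pairs of words of equal length, read outwards from the peak.

**Lemma 6.** *Suppose every peak family is stable. Then there are finitely many triples $(p,x,t)$ of rising words such that every rising word is equivalent to some $px^it$ of the same height. The same holds for falling words.*

*Proof.* We treat rising words, as the other case is its mirror image. Height 0 is covered by $W$.

By Lemma 5 and (1), a nondeterministic finite automaton $\mathcal B$ recognizes the pairs $v\not\sim v'$ in $C^+\times C^+$ of equal length. It reads both words in parallel from right to left. It guesses $b$ letter by letter, using blanks once $b$ has ended, and maintains the two types. A state is final if some choice of $a$ and of the remainder of $b$ produces a clash.

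Consequently, the set of words in $C^+$ that are lexicographically least among the equivalent words of the same length is regular. Take a trim deterministic automaton for it. If no path meets two different simple cycles, its language is a finite union of sets $px^*t$, and we are done.

Otherwise, the language contains a set $px^*qx'^*t$ in which $q$ is not a prefix of $x^\omega$. By taking powers, we may assume $|x|=|x'|>0$. For $M\ge1$, the words
$$v_M=px^Mqx'^{2M}t\qquad\text{and}\qquad v'_M=px^{2M}qx'^Mt$$
are distinct representatives of equal length. Hence $\mathcal B$ accepts $(v_M,v'_M)$.

This pair has three long stretches of period $|x|$. They are $(x,x)^M$, the pair $(qx'^M,x^Mq)$ without $|q|$ letters at either end, and $(x',x')^M$. Let $M$ be a sufficiently large multiple of $|\mathcal B|!$. In each stretch, an accepting run repeats a state after a number of periods that divides $M$.

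By pumping these three cycles, we obtain accepting runs on $(v_{M'},v'_{M'})$ for all positive multiples $M'$ of $M$, all ending in the same state. So $av_{M'}b_{M'}$ and $av'_{M'}b_{M'}$ clash, where $a$ is fixed and the words $b_{M'}$ belong to one set $b_0z_1^*b_1z_2^*b_2z_3^*b_3$ with falling $b_i,z_i$. All these words lie in one peak family. Their exponent vectors are $\equiv_N$-related whenever $N$ divides $M'$. This contradicts stability. ∎

*Proof of Theorem 4.* If $\sim$ has finite index, there is an $N$ with $x^N\sim x^{2N}$ for all $x$. This $N$ witnesses the stability of every family.

Conversely, assume stability, and let $x$ be nonempty and rising or falling. Consider the finitely many peak families
$$p\,y^{i}\,t\;x^{j}\;p'z^{l}\,t',$$
where $(p,y,t)$ and $(p',z,t')$ range over the rising and the falling triples of Lemma 6. Let $N$ witness the stability of all of them.

If $x^N\not\sim x^{2N}$, then Lemma 5 gives a clash between some $ax^Nb$ and $ax^{2N}b$. Replace $a$ and $b$ by their equivalents from Lemma 6. This preserves membership in $L$. It also preserves heights, and hence cleanness. So the clash persists, contrary to the choice of $N$.

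Thus, the powers of each rising or falling word meet only finitely many classes. By Lemma 6, there are only finitely many classes of rising and of falling words. Every word is a product of two such words, so $\sim$ has finite index and Lemma 4 applies. ∎

### 5.2 Checking the Criterion

A subset of $\mathbb N^m$ is *recognizable* if it is a union of $\equiv_N$-classes for some $N$. We use the following result of Rojas Collins, Köcher, and Zetzsche [18]: given two existential Presburger formulas, it is decidable in coNP whether the sets they define can be separated by a recognizable set.

**Lemma 7.** *Whether every peak family is stable is decidable in exponential time.*

*Proof.* We normalize the families, enumerate their behaviors, and test each behavior.

*Normal form.* Partition the range of an exponent into finitely many single values and infinite arithmetic progressions. Each part gives a peak family again. If the original family is unstable, then so is one of these. We call this operation *restriction*.

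By restriction, we remove iterated words of height 0, since the types of their powers are ultimately periodic. We also split off copies of the other iterated words, to absorb adjacent well-matched words. The family then consists of a side over $C$, a middle word $w\in W$, and a side over $R$.

Let $\ell$ be a common multiple of the lengths of the iterated words that exceeds the total length of the fixed words. After restricting to residue classes, all iterated words have length $\ell$, and the fixed words on each side have total length less than $4\ell$. Using $(x'x'')^{k+1}=x'(x''x')^kx''$, rotate each iterated word so that its distance from the peak is a multiple of $\ell$. The fixed length on each side stays below $7\ell$.

Each side now consists of at most ten *pieces* of length $\ell$, at most three of which are iterated. The outermost piece may be padded with blanks, in which case it is not iterated. We may also assume that some piece is not iterated, so that all words of the family are nonempty. It suffices to test families of this form.

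*Profiles.* The *profile* of such a family consists of $\theta(w)$, the number of pieces on each side, the information which of them are iterated, and the matrices $\mu(X,Y)$. Here, $X$ ranges over the left pieces and $\square^\ell$, and $Y$ over the right pieces and $\square^\ell$.

A profile has at most 121 matrices of polynomial dimension. We compute all profiles that occur by reading all pieces in parallel, one letter of each at a time, and updating the matrices. Letters of $C$ and $R$ are represented by their call or return and two types. This is a reachability computation in a graph of exponential size.

*Testing a profile.* Continue the shorter side of $v(\mathbf k)$ by copies of $\square^\ell$. Let $m_{X,Y}(\mathbf k)$ be the number of copies of $X$ that face a copy of $Y$, where we distinguish pieces by their place in the family. This is the length of the intersection of two intervals with piecewise linear endpoints, so it has an existential Presburger definition of constant size.

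Order the pieces of each side outwards. By (1), $\theta(v(\mathbf k))$ is $\theta(w)$ times the product of the matrices $\mu(X,Y)^{m_{X,Y}(\mathbf k)}$ in lexicographic order. The powers of each matrix are ultimately periodic, with threshold and period at most exponential. For every $m_{X,Y}$, fix either a value below the threshold or a residue above it. This partitions the exponent vectors into exponentially many *cells*. Each cell has an existential Presburger definition of polynomial size, and $\theta(v(\mathbf k))$ is constant on it.

The family is stable if and only if any two cells with clashing types can be separated by a recognizable set. By [18], each of these exponentially many tests takes at most exponential time. ∎

## 6 Complexity

All of the exponential upper bounds are optimal.

**Theorem 5.** *For the language $L$ of a given nondeterministic Büchi VPA, each of the following questions is EXPTIME-complete: Is $L$ deterministic? Is $L\in\mathbf\Sigma^0_3$? Is $L\in\mathbf\Pi^0_3$? Is $L$ ω-regular?*

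*Proof.* The first three upper bounds follow from Theorems 1, 2, and 3. The last follows from Theorem 4 and Lemma 7.

For hardness, we reduce from the universality of a language $U\subseteq\Sigma^*$ given by a VPA. We may assume that $\Sigma$ contains a call $c$ and a return $r$. Let $\#$ be a new internal letter, and define
$$L_0=\#L_\infty\cup(\{c,r\}^\omega\setminus L_\infty).$$
The automaton of Example 1 has an even conflict, so this fixed ω-VPL is both $\mathbf\Pi^0_3$-hard and $\mathbf\Sigma^0_3$-hard. In polynomial time, we construct a Büchi VPA for
$$L=\Sigma^\omega\ \cup\ U\#(\Sigma\cup\{\#\})^\omega\ \cup\ \Sigma^*\#L_0.$$
If $U=\Sigma^*$, then $L$ contains every word, and all four answers are positive. If $u\notin U$, then $\sigma\mapsto u\#\sigma$ reduces $L_0$ to $L$, and all four answers are negative. ∎

**Corollary 1.** *The Borel class of an ω-VPL is computable, and it is decidable whether an ω-VPL is definable in LTL.*

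*Proof.* Every ω-VPL is in $\mathbf\Delta^0_4$ by Theorem 1, and Theorem 5 covers the third level. For the lower levels, let one player produce a word letter by letter, while the other answers each letter with a bit. A language $L$ is in $\mathbf\Pi^0_2$ if and only if the second player can ensure that she plays infinitely many 1s exactly when the word is in $L$. For $\mathbf\Sigma^0_1$, replace "infinitely many" by "at least one". With the bits as internal letters, both winning conditions are ω-VPLs, so the winner is computable [14]. The dual classes are handled by complementation.

If $L$ is ω-regular, we find a finite Büchi automaton for it by enumeration and equivalence testing. Its language is definable in LTL if and only if its syntactic semigroup is aperiodic, which is decidable. ∎

## 7 Conclusion

We have shown how to decide whether a visibly pushdown specification admits a deterministic automaton and whether it admits a finite one, with optimal complexity in both cases. For determinization, the decisive step was to replace the stair condition by a monotone sequence of observable bits, following the design of robust LTL monitors. Either polynomially many bits determine acceptance, or the language lies outside $\mathbf\Delta^0_3$.

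Several questions remain. We have bounded the number of priorities of the deterministic automaton, but have not optimized its number of states. We also do not know whether regularity can be decided in polynomial time for stair automata, as determinizability can. Finally, longer chains of conflicts are natural candidates for characterizing the difference hierarchy over $\mathbf\Sigma^0_3$.
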